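# Robust phaseless compressed sensing with optimal measurements and near-linear decoding time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We recover an arbitrary complex signal with the $(1+\varepsilon)$ $\ell_2/\ell_2$ guarantee from $O(\varepsilon^{-1}k\log(en/k))$ magnitude measurements, in time $\varepsilon^{-1}k\,\mathrm{polylog}\,n$ per bit of precision. An adversary who knows the signal and the matrix may overwrite a constant fraction of the measurements and add noise to the rest. The noise is amplified only by a constant. The proof also gives robust phase retrieval of dense vectors from $O(n)$ measurements in near-linear time, and near-linear-time restricted isometries with the optimal number of rows at every sparsity.

## 1. Introduction

Let $\mathbb K\in\{\mathbb R,\mathbb C\}$, and let $\|\cdot\|$ be the Euclidean or operator norm. Write $[x]_t$ for $x$ restricted to its $\lfloor t\rfloor$ largest entries in modulus, and put
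$$\sigma_t(x)=\|x-[x]_t\|,\qquad \|x\|_{(t)}=\|[x]_t\|,\qquad \operatorname{dist}(x,x')=\min_{\theta\in\mathbb K,\,|\theta|=1}\|x-\theta x'\|.$$
Given $y\approx|\Phi x|$, we want $\hat x$ with $\operatorname{dist}(x,\hat x)$ close to $\sigma_k(x)$.

### Previous results

The following phaseless schemes have sublinear decoding time.

- Nakos [1] treats real signals and exact data. He obtains error $C\sigma_k(x)$ with $O(k\log n)$ measurements, time $k^{1+\gamma}\mathrm{polylog}\,n$ and failure probability $o(1)$.
- Li and Nakos [2] give the best $\ell_2/\ell_2$ result I know. They obtain error $(1+\varepsilon)\sigma_k(x)$ from exact data, with $O(k\log n/\min\{\varepsilon,\eta\})$ measurements, near-linear time and failure probability $1/\mathrm{poly}(n)$. The phases of the heavy coordinates must lie in a known $\eta$-separated set. They leave general complex signals open.
- Iwen, Viswanathan and Wang [3, 4] compose a phase retrieval matrix with a linear sketch. Their scheme allows noise, but uses $O(k\log^5n)$ measurements and has a weaker error guarantee.

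Dense Gaussian matrices achieve optimal measurement counts with stability to noise [5], and they tolerate outliers in non-sparse phase retrieval [6, 7]. Their decoders work with the whole dense matrix. For *linear* measurements, optimal counts with fast decoding are known [8, 9, 10, 11].

### New results

**Theorem 1.** Fix $\kappa\ge1$. There are constants $C,\beta>0$ with the following property. For all $1\le k\le n$ and $0<\varepsilon\le1$, there are a random $\Phi\in\mathbb K^{m\times n}$ and a randomized decoder with
$$m\le C\varepsilon^{-1}k\log(en/k),\qquad \mathbb E\|\Phi x\|^2\le\|x\|^2\quad\text{for all }x.$$
For each $x\in\mathbb K^n$, with probability at least $1-n^{-\kappa}$ over $\Phi$, the following holds for **every** $y\in\mathbb R^m$ and $p\ge1$. The decoder runs in time $O(p\,\varepsilon^{-1}k\log^C(2n))$. With probability at least $1-n^{-\kappa}$ over its own coins, it returns a $2k$-sparse $\hat x$ with
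$$\operatorname{dist}(x,\hat x)\le(1+\varepsilon)\sigma_k(x)+C\,\sigma_{\beta m}\big(y-|\Phi x|\big)+2^{-p}\|x\|.$$

The middle term is the norm of the measurement error after its $\beta m$ worst entries are discarded. Compared with [2], the theorem removes the assumption on phases, replaces $\log n$ by $\log(en/k)$, and allows adversarial noise and outliers.

The number of rows is optimal in the range $\varepsilon\gtrsim\sqrt{k\log n/n}$ covered by the lower bound of Price and Woodruff [12]. That bound applies here because $O(1/\varepsilon)$ extra Gaussian linear measurements suffice to fit the unknown phase by least squares. The noise amplification is also optimal up to a constant, since noise of norm $\|\Phi x\|$ erases $x$.

For exact data, Section 2 gives a short reduction to known linear schemes, with no precision term. This already answers the question of [2]. The reduction is not robust, and Theorem 1 needs three new ingredients: a noise-stable linear sketch (Theorem 7) and the next two results.

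**Theorem 2.** There are absolute constants $C,\beta>0$ such that, for every $n$, some $P\in\mathbb K^{m\times n}$ with $m\le Cn$ and $\|P\|\le1$ has the following property. For **all** $z\in\mathbb K^n$, $y\in\mathbb R^m$ and $p\ge1$, a decoder running in time $O(pn\log^C(2n))$ returns, with probability at least $1-2^{-p}$, a vector $\hat z$ with
$$\operatorname{dist}(z,\hat z)\le C\sigma_{\beta m}(y-|Pz|)+2^{-p}\|z\|.$$

**Theorem 3.** For every power of two $N$, there is a random orthogonal $F\in\mathbb R^{N\times N}$ such that $F$ and $F^\top$ can be applied in time $O(N\log^C(2N))$, and the following holds. For each unit vector $u$, one can couple $F$ with a uniformly random unit vector $\xi$ so that
$$\Pr\big[\|Fu-\xi\|>1/N\big]\le e^{-N}.$$

Theorem 3 gives fast Johnson–Lindenstrauss maps and restricted isometries with optimal row counts for all parameters (Corollary 5). The earlier constructions I know with optimal row counts [13, 14] run in time $O(N\log N)$, but only for sparsity up to about $\sqrt N$.

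**Conventions.** We count arithmetic operations. As in [1, 2, 11], the decoder has random access to a stored description of the matrix. The notation $\tilde O$ hides powers of the logarithm of the ambient dimension. These powers are large, and I have not optimized them. Other notation is local to each section.

A *$\gamma$-expander* is a simple regular graph whose normalized adjacency matrix has all nontrivial eigenvalues in $[-\gamma,\gamma]$. For each $\gamma>0$, such graphs exist with a fixed degree $D(\gamma)$ on every sufficiently large even number of vertices [15].

## 2. Exact data

Let $Z=\{\pm1\}$ if $\mathbb K=\mathbb R$, and $Z=\{\pm1,\pm\sqrt{-1}\}$ if $\mathbb K=\mathbb C$. For scalars $u,v\in\mathbb K$,
$$u\bar v=\tfrac14\sum_{\zeta\in Z}\zeta\,|u+\zeta v|^2.\tag{1}$$

**Proposition 4.** Suppose a linear scheme with $m$ real rows and decoding time $T$ achieves $\|x-\hat x\|\le(1+\varepsilon)\sigma_k(x)$ with probability $1-\delta$ for each real $x$. Then a phaseless scheme with at most $4m+1$ rows and time $O(T+m)$ achieves $\operatorname{dist}(x,\hat x)\le(1+\varepsilon)\sigma_k(x)$ with probability at least $1-2\delta$ for each $x\in\mathbb K^n$.

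*Proof.* Let $A$ be the linear sketch, let $g$ be an independent Gaussian vector, and put $v=g^\top x$. Measure $|v|$ and all $|(Ax)_j+\zeta v|$. If $v=0$, output $0$; almost surely this happens only when $x=0$.

Otherwise (1) gives $A(\theta x)$, where $\theta=\bar v/|v|$ is independent of $A$. Decode its real and imaginary parts separately, and use $\sigma_k(\operatorname{Re}\theta x)^2+\sigma_k(\operatorname{Im}\theta x)^2\le\sigma_k(x)^2$. ∎

Two known linear schemes have this guarantee and time $\tilde O(k/\varepsilon)$. That of [10] has $O(\varepsilon^{-1}k\log n)$ rows and failure probability $1/\mathrm{poly}(n)$. That of [11] has $O(\varepsilon^{-1}k\log(en/k))$ rows and failure probability $\exp(-\sqrt k/\log^3k)$. Use the first for $k\le\sqrt n$ and the second otherwise. For exact data, this gives error $(1+\varepsilon)\sigma_k(x)$ with $O(\varepsilon^{-1}k\log(en/k))$ rows, time $\tilde O(k/\varepsilon)$ and failure probability $n^{-\kappa}$.

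## 3. A fast random rotation

We use the proportional coupling of Pillai and Smith [16] for Kac's walk, which was applied to dimension reduction in [14]. We insert a flattening step, in the spirit of [13], before each round of rotations. Each round then contracts the coupling with overwhelming probability, and a failed round does no harm.

### Proof of Theorem 3

For bounded $N$, use a Haar matrix. Otherwise put $L=\ln N$, $s_1=\lfloor N/L^5\rfloor$ and $s=\lfloor N/L^7\rfloor$.

**Flattening.** Rudelson and Vershynin [17, Lemma 3.5] prove the following. If $x_1,\dots,x_N\in[-1,1]^N$ and the $\epsilon_i$ are independent signs, then
$$\mathbb E\max_{|T|\le r}\Big\|\sum_i\epsilon_i(x_i)_T(x_i)_T^\top\Big\|\le C\sqrt r\,L^2\max_{|T|\le r}\Big\|\sum_i(x_i)_T(x_i)_T^\top\Big\|^{1/2}.$$
Apply this with $r=2s_1$ to the rows of $\sqrt N\,W$, where $W$ is the orthogonal Walsh–Hadamard matrix. It gives a diagonal sign matrix $D_0$ such that every $s_1\times s_1$ submatrix of $U=W^\top D_0W$ has norm $O(L^{-1/2})\le0.1$. Fix this orthogonal matrix $U$.

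Let $D$ be a random diagonal sign matrix. We claim that, for every unit vector $f$,
$$\Pr\big[\|UDf\|_{(s)}>0.3\big]\le e^{-cs_1}.\tag{2}$$
The part $[f]_{s_1}$ contributes at most $0.1$. The remainder $f'$ has $\|f'\|_\infty\le s_1^{-1/2}$. For each unit $v$, Hoeffding's inequality therefore gives $\Pr[\langle UDf',v\rangle>0.1]\le e^{-s_1/200}$. Take a union bound over $\frac12$-nets of the unit spheres of all $s$-dimensional coordinate subspaces. These nets have at most $(5N)^s=e^{o(s_1)}$ points in total, which proves (2).

**Construction.** One round applies $UD$ with a fresh $D$. It then chooses a uniformly random perfect matching of the coordinates and rotates each pair by an independent uniform angle. Let $F$ be the product of $R=2\lceil L^{30}\rceil$ independent rounds. The time bound is immediate.

**Coupling.** Start one copy of the process at $u$ and another at a uniformly random unit vector. Give both copies the same signs and matchings. Shift each angle of the second copy so that, on that pair, the two rotated vectors point in the same direction.

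Given the past, the shifted angles are still independent and uniform. Hence the second copy remains uniform on the sphere.

Condition on the past, and let the current distance between the copies be $\Delta>0$. Let $a,a'$ be the two vectors after applying $UD$. Since $a+a'\perp a-a'$, we can write
$$a+a'=\|a+a'\|f,\qquad a-a'=\Delta g,$$
where $f,g$ are the images under $UD$ of orthonormal vectors determined by the past.

The new squared distance is $\sum_B(\|a_B\|-\|a'_B\|)^2$, summed over the matched pairs $B=\{i,j\}$. We have $\|a_B\|^2-\|a_B'\|^2=\langle a_B+a'_B,a_B-a'_B\rangle$ and $\|a_B\|+\|a'_B\|\ge\|a_B+a'_B\|$. With Lagrange's identity, these give
$$(\|a_B\|-\|a'_B\|)^2\le\Delta^2\left(\|g_B\|^2-\frac{(f_ig_j-f_jg_i)^2}{\|f_B\|^2}\right).\tag{3}$$
The quotient is read as $0$ if $f_B=0$. In particular, the distance never increases.

**Contraction.** Let $I=\{i:f_i^2+g_i^2\le2/s\}$, so $|I^c|\le s$. By (2), except with probability $2e^{-cs_1}$, both $f_{I^c}$ and $g_{I^c}$ have norm at most $0.3$. In that case
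$$\sum_{\{i,j\}\subset I}(f_ig_j-f_jg_i)^2=\|f_I\|^2\|g_I\|^2-\langle f_I,g_I\rangle^2\ge\tfrac12.$$
Let $X$ be the same sum restricted to matched pairs. Then $\mathbb EX\ge1/(2N)$, and each term is at most $4/s^2$.

Generate the matching from a uniform permutation. A transposition changes $X$ by at most $8/s^2$, so Azuma's inequality gives $\Pr[X<1/(4N)]\le e^{-cs^4/N^3}$. Also $\|f_B\|^2\le4/s$ for $B\subset I$. By (3), the new squared distance is at most $\Delta^2(1-sX/4)$.

Thus each round multiplies the squared distance by at most $1-s/(16N)$, except with conditional probability $e^{-N/L^{29}}$. The probability that at least $R/2$ rounds fail is at most $2^Re^{-NL}\le e^{-N}$. Otherwise the final distance is at most $1/N$. ∎

### Two consequences

Call $G$ an *$\alpha$-isometry* on a subspace $V$ if $\big|\|Gv\|^2-\|v\|^2\big|\le\alpha\|v\|^2$ for all $v\in V$. For real $G$, this property passes from a real subspace to its complexification.

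**Corollary 5.** For $M,L\ge1$ and $0<\alpha<1$, there is a random real matrix $G$ with $M$ columns and $O(L/\alpha^2)$ rows such that:

- $G$ and $G^\top$ can be applied in time $\tilde O(M)$;
- $\|G\|\le\sqrt{2M}$, and $\mathbb E\|Gu\|^2=O(\|u\|^2)$ for every $u$;
- for any fixed family of at most $e^L$ subspaces of dimension at most $L$, with probability at least $1-e^{-L}$, the matrix $G$ is an $\alpha$-isometry on all of them.

*Proof.* Put $m=\lceil CL/\alpha^2\rceil$. If $m\ge M$, take $G=I$. Otherwise pad to a power of two $N<2M$, and take $\sqrt{N/m}$ times the first $m$ rows of $F$.

For uniform $\xi$, the standard Johnson–Lindenstrauss estimate gives $\sqrt{N/m}\,\|\xi_{\{1,\dots,m\}}\|=1\pm\alpha/12$, except with probability $2e^{-c\alpha^2m}$. Replacing $\xi$ by $Fu$ changes this quantity by at most $1/m\le\alpha/12$, except with probability $e^{-N}$. A union bound over $\frac14$-nets, with at most $(9e)^L$ points in total, proves the third claim. The same coupling bounds the second moment. ∎

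**Corollary 6.** For every $\eta>0$ there are $\alpha,C_\eta>0$ with the following property. For every power of two $N\ge C_\eta n$, some real $N\times n$ matrix $Q$ with orthonormal columns satisfies
$$\|Qz\|_{(\alpha N)}\le\eta\|z\|\qquad\text{for all }z\in\mathbb K^n.$$
Both $Q$ and $Q^\top$ can be applied in time $\tilde O(N)$.

*Proof.* Hölder's inequality and $\mathbb E\|\xi\|_4^4\le3/N$ give $\mathbb E\|\xi\|_{(\alpha N)}\le(3\alpha)^{1/4}\le\eta/8$ for small $\alpha$. By concentration on the sphere, this norm exceeds $\eta/4$ with probability at most $2e^{-c\eta^2N}$.

Let $Q$ consist of the first $n$ columns of $F$. Theorem 3 and a union bound over a $\frac12$-net of size $5^n$ give the claim for real $z$ with positive probability. The complex case follows because each real submatrix has the same norm over $\mathbb C$. ∎

## 4. Robust phase retrieval: proof of Theorem 2

The measurements use polarization on an expander, following Alexeev, Bandeira, Fickus and Mixon [18].

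Choose a small absolute constant $\eta$, and take $\alpha\le1$ from Corollary 6. Then choose $\gamma,\mu,\beta_0>0$ sufficiently small in terms of $\eta$ and $\alpha$. In the error estimates of this section, $O(\cdot)$ hides constants independent of these choices.

Take a sufficiently large power of two $N$ proportional to $n$. Decreasing $\alpha$ if necessary, assume that $t=\alpha N/2$ is an integer. Put $\lambda=t^{-1/2}$, so that $N\lambda^2=2/\alpha$.

**Trimming.** Define $\operatorname{trim}(g)=g-[g]_t$. Suppose $g=g_0+f+o$, where $\|g_0\|_{(2t)}\le\eta\|g_0\|$ and $o$ is $t$-sparse. Then
$$\|\operatorname{trim}(g)-g_0\|\le2\eta\|g_0\|+2\|f\|.\tag{4}$$
To see this, let $T$ be the removed set, and let $S\supseteq\operatorname{supp}o$ have size $t$. The difference in (4) equals $f_{(S\cup T)^c}-(g_0)_{S\cup T}+g_{S\setminus T}$. Moreover $\|g_{S\setminus T}\|\le\|g_{T\setminus S}\|\le\eta\|g_0\|+\|f\|$.

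**Measurements.** Take a $D$-regular $\gamma$-expander on $\{1,\dots,N\}$. Its normalized adjacency matrix is $\mathcal A=\mathbf 1\mathbf 1^\top/N+\mathcal A_0$, with $\|\mathcal A_0\|\le\gamma$.

For $v=Qz$, measure $|v_i|$ at each vertex. Also measure $|v_i+\zeta v_j|$ for each edge $i<j$ and each $\zeta\in Z$. The resulting matrix $P$ has at most $(2D+1)N$ rows and norm at most $\sqrt{4D+1}$. Rescaling it to norm one only changes the final constant.

Set $\beta=\beta_0/(2D+1)$. Write $y=|Pz|+e+o$, where $o$ is $\beta_0N$-sparse and $\|e\|=\nu:=\sigma_{\beta m}(y-|Pz|)$. On edges, put
$$Y_{ij}=\tfrac14\sum_\zeta\zeta y_{ij,\zeta}^2,\qquad Y_{ji}=\overline{Y_{ij}},\qquad E_{ij}=Y_{ij}-v_i\bar v_j.$$
Let $e_{ij}=e_{ji}=\max_\zeta|e_{ij,\zeta}|$. If $o$ vanishes on the measurements of this edge, (1) gives
$$|E_{ij}|\le e_{ij}\,(2|v_i|+2|v_j|+e_{ij}).\tag{5}$$

**Decoder.**

1. Trim the vector of vertex measurements. Let $I$ be the set of retained vertices, and let $\rho$ be the norm of the result.
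2. Set $T_{ij}=(N/D)Y_{ij}$ on edges inside $I$ with $|Y_{ij}|\le100\lambda^2\rho^2$, and $T_{ij}=0$ elsewhere. Run $O(p+\log N)$ power iterations on $T$ from a Gaussian vector, obtaining a unit vector $r_0$. Set $w=\rho QQ^\top r_0$.
3. Repeat $O(p)$ times:
$$r=\frac{\operatorname{trim}(w)}{\|w\|^2},\qquad g_i=\frac ND\sum_{j\sim i}(Y_{ij}-w_i\bar w_j)r_j,\qquad w\leftarrow w+\tfrac12QQ^\top\operatorname{trim}(g).$$
4. Output $Q^\top w$ if $\|w\|\le2\rho$. Otherwise, or after any division by zero, output $0$.

The running time is $\tilde O(pn)$.

**Large noise.** By (4), $|\rho-\|v\||\le2\eta\|v\|+2\nu$. The output therefore has norm $O(\|v\|+\nu)$. This proves the theorem when $\nu\ge\mu\sqrt{\beta_0}\|v\|$.

By homogeneity, we may now assume $\|v\|=1$ and $\nu<\mu\sqrt{\beta_0}$. Call a measurement *damaged* if it lies in $\operatorname{supp}o$ or its entry of $e$ exceeds $\mu/\sqrt N$ in modulus. At most $2\beta_0N$ measurements are damaged. Let $S_0$ be the set of all vertices involved in them, so $|S_0|\le4\beta_0N$.

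**Initialization.** At least $t/2$ of the $t$ removed vertex measurements lie outside $\operatorname{supp}o$. Hence $|y_i|\le\sqrt2(1+\nu)\lambda\le2\lambda$ on $I$, and $|v_i|\le3\lambda$ on $I\setminus S_0$.

Let $v'=v_{I\setminus S_0}$ and $T'=N\operatorname{diag}(v')\mathcal A\operatorname{diag}(v')^*$. Then
$$\|v-v'\|\le\eta,\qquad\|T'-v'v'^*\|\le9N\lambda^2\gamma.$$
On edges inside $I\setminus S_0$, (5) gives $|E_{ij}|=O(\mu\lambda/\sqrt N)$, so step 2 deletes none of them. Let $\Pi$ be the coordinate projection onto $S_0$. Entrywise,
$$|T-T'|\le O(\mu\lambda\sqrt N)\,\mathcal A+O(N\lambda^2)(\Pi\mathcal A+\mathcal A\Pi).$$
Since $\|\Pi\mathcal A\|\le2\sqrt{\beta_0}+\gamma$, we obtain
$$\|T-vv^*\|\le2\eta+O\big((\mu+\sqrt{\beta_0}+\gamma)/\alpha\big)\le3\eta.$$

The Hermitian matrix $T$ therefore has one eigenvalue at least $1-3\eta$, and all others have modulus at most $3\eta$. Its top eigenvector is within $O(\eta)$ of $v$, up to phase. With probability at least $1-2^{-p}$, the normalized Gaussian start has correlation $\Omega(2^{-p}/\sqrt N)$ with this eigenvector. Step 2 then gives $\operatorname{dist}(w,v)\le C_1\eta$ for an absolute constant $C_1$.

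**Refinement.** Suppose $w\in\operatorname{range}Q$ and $\operatorname{dist}(w,v)\le C_1\eta$. Rotate $v$ so that $h=w-v$ has minimal norm. This changes no measurement, and it makes $\langle h,v\rangle$ real.

We have $\|r-v\|=O(\eta)$ and $\|r\|_\infty\le2\lambda$. Also $|w_j|\le2\lambda$ whenever $r_j\ne0$. Since $Y_{ij}-w_i\bar w_j=E_{ij}-h_i\bar w_j-v_i\bar h_j$,
$$g=\psi-\langle r,w\rangle h-\langle r,h\rangle v-h\circ N\mathcal A_0(\bar w\circ r)-v\circ N\mathcal A_0(\bar h\circ r).\tag{6}$$
Here $\circ$ is the entrywise product, inner products are linear in the first argument, and $\psi_i=(N/D)\sum_{j\sim i}E_{ij}r_j$.

Let $S$ be the union of $S_0$, the set where $|v_i|>2\lambda$, and the set where $|N\mathcal A_0(\bar w\circ r)|>\eta$. Then
$$|S|\le4\beta_0N+t/4+(4N\gamma\lambda/\eta)^2\le t.$$
Outside $S$, the last two terms of (6) have norms at most $\eta\|h\|$ and $4N\lambda^2\gamma\|h\|\le\eta\|h\|$.

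Consider $i\notin S$ and $j\sim i$ with $r_j\neq0$. This edge is undamaged, and $|v_j|\le2\lambda+|h_j|$. So (5) gives $|E_{ij}|\le9\lambda e_{ij}+2\mu|h_j|/\sqrt N$. Consequently
$$\|\psi_{S^c}\|=O(\nu/\alpha)+O(\mu/\sqrt\alpha)\|h\|.$$
Finally, $\langle r,w\rangle=1+O(\eta)$ and $\langle r,h\rangle=\langle h,v\rangle+O(\eta)\|h\|$.

Thus $g$ is the sum of $g_0=-h-\langle h,v\rangle v\in\operatorname{range}Q$, a vector supported on $S$, and a vector of norm $O(\eta\|h\|+\nu/\alpha)$. By (4), the next iterate $w^+$ satisfies
$$\|w^+-v\|\le\tfrac12\|h-\langle h,v\rangle v\|+O(\eta\|h\|+\nu/\alpha)\le\tfrac34\|h\|+O(\nu/\alpha).$$
Since $\nu<\mu\sqrt{\beta_0}$, the bound $\operatorname{dist}(w,v)\le C_1\eta$ is preserved. After $O(p)$ steps the distance is at most $2^{-p}+O(\nu/\alpha)$, and the test in step 4 passes. ∎

## 5. A linear sketch stable under adversarial noise

In this section, constants may depend on $\kappa$. We write $\sigma=\sigma_k(x)$.

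**Theorem 7.** For $0<\varepsilon\le1/36$, there is a random real matrix $A$ with $O(\varepsilon^{-1}k\log(en/k))$ rows, $\|A\|\le(2n)^{O(1)}$ and $\mathbb E\|Ax\|^2=O(\|x\|^2)$, with the following property. For each $x\in\mathbb K^n$, with probability at least $1-n^{-\kappa}$, the next statement holds for all $e$, all $|\theta|=1$ and all $p\ge1$. From $A(\theta x)+e$, a deterministic decoder finds in time $\tilde O(pk/\varepsilon)$ a vector $\tilde x$ with
$$\|\tilde x-\theta x\|_{(k)}=O(\tau),\qquad\text{where }\tau=\sqrt\varepsilon\,\sigma+\|e\|+2^{-p}\|x\|.$$

We encode $x$ by a sparse matrix $H$ that has a polylogarithmic factor too many rows, and then compress $Hx$ using Corollary 5. Every event used below is invariant under $x\mapsto\theta x$ and does not involve $e$. We therefore take $\theta=1$.

We may assume that $n$ is a large power of two, by padding and by taking $A=I$ for bounded $n$. Put $\ell=\log_2n$. "With high probability" means with probability at least $1-n^{-\kappa-1}$. Only a bounded number of such events are used.

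### 5.1 Two deterministic lemmas

The first lemma is a variant of the thresholding argument in [12].

**Lemma 8.** For integers $2k\le j\le3k$ and any $\tilde x$,
$$\|x-[\tilde x]_j\|^2\le\sigma_k(x)^2+9\|\tilde x-x\|_{(3k)}^2.$$

*Proof.* The claim is trivial if $j$ is at least the dimension. Otherwise let $S$ index the $j$ largest entries of $\tilde x$, and let $K$ index the $k$ largest entries of $x$. Put $\omega=\|\tilde x-x\|_{(3k)}$, $a=\|x_{K\setminus S}\|$ and $b=\|x_{S\setminus K}\|$.

The left side is at most $\omega^2+\sigma_k(x)^2+a^2-b^2$. Since $|S\setminus K|\ge2|K\setminus S|$, we have $\|\tilde x_{S\setminus K}\|\ge\sqrt2\|\tilde x_{K\setminus S}\|$. Thus $a\le b/\sqrt2+2\omega$, which gives $a^2\le b^2+8\omega^2$. ∎

Now suppose the coordinates of $\mathbb K^M$ are divided into *groups*. Each group is divided into *slots* of $b$ coordinates, and its number of slots is a multiple of $d$. An *atom* is a union of $d$ slots from one group. Let $\mathcal M_s$ be the family of unions of at most $s$ atoms, and put
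$$\|u\|_{\mathcal M_s}=\max_{T\in\mathcal M_s}\|u_T\|,\qquad\Delta_s(u)=\min_{T\in\mathcal M_s}\|u_{T^c}\|.$$
An optimal $T$ can be found in time $\tilde O(M)$. Sort the slots of each group by norm, cut each list into runs of $d$, and take the $s$ heaviest runs.

The second lemma is model-based iterative hard thresholding [19, 20], with the last thresholding step omitted.

**Lemma 9.** Let $\alpha\le1/6$. Suppose a real matrix $G$ is an $\alpha$-isometry on $\operatorname{span}(u)+\mathbb K^T$ for every $T\in\mathcal M_{2s}$. From $Gu+e$, one can compute in $t$ iterations a vector $z$ with
$$\|z-u\|_{\mathcal M_s}=O\big(\alpha\Delta_s(u)+\|e\|+2^{-t}\|u\|\big).$$
Each iteration applies $G$ and $G^\top$ once and takes $\tilde O(M)$ further time.

*Proof.* Start with $u'=0$. Compute $z=u'+G^\top(Gu+e-Gu')$, and replace $u'$ by $z_T$, where $T\in\mathcal M_s$ is optimal for $z$. The hypothesis gives
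$$\omega:=\|z-u\|_{\mathcal M_s}\le\alpha\|u-u'\|+2\|e\|.\tag{7}$$
Let $T^*$ be optimal for $u$. From $\|z_{T^*\setminus T}\|\le\|z_{T\setminus T^*}\|$ we get $\|u_{T^*\setminus T}\|\le\|u_{T\setminus T^*}\|+2\omega$. Therefore
$$\|u-z_T\|\le\Delta_s(u)+3\omega\le\Delta_s(u)+\tfrac12\|u-u'\|+6\|e\|.$$
Iterate this inequality, and apply (7) to the last $z$. ∎

If $k/\varepsilon\ge n/\ell$, this already proves Theorem 7. Let the atoms be single coordinates, and let $s=k$. Take $A=G$ from Corollary 5, with $\alpha=\sqrt\varepsilon$ and $L=Ck\log(en/k)\ge C\log n$. The time is $\tilde O(pn)=\tilde O(pk/\varepsilon)$.

From now on, assume $k/\varepsilon<n/\ell$.

### 5.2 The sparse encoding

Linking pieces of an index along an expander is an idea from [21, 10]. We analyze it under perturbations that may depend on the encoding.

Let $B\in[2k/\varepsilon,4k/\varepsilon)$ be a power of two. Call the $B$ largest coordinates of $x$ *heavy*, and the others *light*. Put
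$$\vartheta^2=2\sigma^2/B,\qquad x^\circ=x-[x]_{2k}.$$
Light entries have modulus at most $\vartheta$, and $k\vartheta^2\le\varepsilon\sigma^2$. Entries of $x^\circ$ have modulus at most $\sigma/\sqrt k$.

Partition the indices uniformly at random into $B$ groups of equal size. By Chernoff bounds for sampling without replacement, the following holds with high probability.

> **(P)** Each group has $O(\ell)$ heavy indices, and its light entries have total squared modulus $O(\ell\vartheta^2)$.

Fix such a partition. The squared norm of $x^\circ$ on each group is then $O(\ell\sigma^2/k)$.

Let $q\in[\ell^6,2\ell^6)$ be a power of two, and let $\eta$ be a small absolute constant. The encoding has two parameters $b$ and $d$. We require that $b\le\ell^{O(1)}$, that $d\le q$ is even and at least a large constant, and that $q^{d/2}\ge n/B$.

Fix a $D$-regular $\eta$-expander $X$ on the *layers* $1,\dots,d$. Give each index $i$:

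- a Reed–Solomon codeword $(c_j(i))_{j\le d}$ over $\mathbb F_q$, of rate $1/2$, encoding its position in its group;
- independent uniform *names* $h_j(i)\in\mathbb F_q$;
- independent uniform vectors $w_{ij}\in\{\pm b^{-1/2}\}^b$.

A *cell* is a triple (group, layer, name). It contains one slot of $b$ coordinates for each *payload* in $\mathbb F_q^{D+1}$. In layer $j$, index $i$ occupies the cell of its group with name $h_j(i)$. Within that cell it occupies the slot with payload
$$\big(c_j(i),\,(h_{j'}(i))_{j'\sim j}\big).$$
Column $i$ of $H$ equals $w_{ij}/\sqrt d$ on this slot for each $j$, and is zero elsewhere. Thus each column is a unit vector supported on one atom. The matrix has $M=Bdq^{D+2}b=\tilde O(k/\varepsilon)$ rows, and $\mathbb E\|Hx\|^2=\|x\|^2$.

Layer $j$ is *clean* for $i$ if both of the following hold:

- no other heavy index occupies the cell of $i$;
- the contribution of all other indices to $\sqrt d\,Hx$ on that cell has norm at most $\vartheta$.

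Call $i$ *bad* if more than $\eta d$ layers are not clean for it, and *good* otherwise.

**Lemma 10.** Each index is bad with probability at most $q^{-\eta d/9}$. The sets of bad indices in different groups are independent. If $k\ge\ell^2$ or $db\ge\ell$, then $\|Hx^\circ\|=O(\sigma)$ with high probability.

*Proof.* Call a layer *crowded* for $i$ if another heavy index shares its cell, or if the other light entries in that cell have squared norm greater than $\vartheta^2/\sqrt q$. By (P) and Markov's inequality, this has probability $O(\ell/\sqrt q)\le q^{-1/4}$, independently across layers.

Given all names, each uncrowded layer fails to be clean with probability at most $q^{-1/2}$, again independently. Hence $\Pr[i\text{ is bad}]\le2\cdot2^dq^{-\eta d/8}\le q^{-\eta d/9}$. Different groups use independent names and signs.

For the last claim, assume $\sigma>0$, condition on the names, and treat real and imaginary parts separately. The entries of $Hx^\circ$ are independent Rademacher sums with total variance at most $\sigma^2$. Each variance is at most
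$$v_*:=\min\{C\ell\sigma^2/k,\ \sigma^2/(db)\}=O(\sigma^2/\ell).$$
A Rademacher sum $Y$ of variance $v\le v_*$ satisfies $\mathbb Ee^{Y^2/(4v_*)}\le e^{v/(2v_*)}$. So the sum of squares exceeds $2\sigma^2+4v_*t$ with probability at most $e^{-t}$. Take $t$ to be a large multiple of $\ell$. ∎

We use the clustering theorem of Larsen, Nelson, Nguyễn and Thorup [10, Theorem 1]. Write $\operatorname{vol}$ for the sum of degrees. A vertex set $W$ is an *$\epsilon$-spectral cluster* if at most $\epsilon\operatorname{vol}W$ edges leave it and, for every $V\subseteq W$,
$$|E(V,W\setminus V)|\ge(r(1-r)-\epsilon)\operatorname{vol}W,\qquad r=\operatorname{vol}V/\operatorname{vol}W.$$
For $\epsilon\le1/2000000$, their polynomial-time algorithm outputs disjoint vertex sets. Every $\epsilon$-spectral cluster $W$ satisfies $\operatorname{vol}(U\triangle W)=O(\epsilon)\operatorname{vol}W$ for some output set $U$.

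**Lemma 11.** A deterministic algorithm maps any $z\in\mathbb K^M$, in time $\tilde O(k/\varepsilon)$, to a vector $\tilde x$ with at most $2q$ nonzero entries per group. For every integer $s\ge1$,
$$\|(\tilde x-x)_{\rm good}\|_{(s)}=O\big(\sqrt s\,\vartheta+\|z-Hx\|_{\mathcal M_s}\big).$$

*Proof.* **Algorithm.** Work in each group separately.

1. In each cell, select a slot on which $z$ has largest norm.
2. Join two cells if their layers are adjacent in $X$ and each selected payload gives the name of the other cell. This graph has $dq$ vertices and degrees at most $D$.
3. Run the clustering algorithm. From each output set $U$, discard the vertices of degree less than $D/2$.
4. For each $U$, read the selected code symbol in every layer where $U$ has exactly one vertex. Fill the other positions arbitrarily. Try to decode this word to an index $i$, correcting up to $d/4$ errors.
5. Let $J_i$ be the set of layers where the slot of $i$ is selected and its cell lies in $U$. *Accept* $i$ if $|J_i|\ge0.9d$.

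For accepted $i$, let $\tilde x_i$ be the median over $j\in J_i$ of $\sqrt d\,\langle z_{\mathrm{slot}(i,j)},w_{ij}\rangle$, taking real and imaginary parts separately. Set all other entries to zero.

The sets $U$ are disjoint. So no index is accepted twice, and at most $2q$ are accepted per group. Each group takes time $\ell^{O(1)}$.

**Identification.** We claim that $i$ is accepted whenever its slot is selected in a set $J$ of at least $(1-2\eta)d$ layers. Let $W$ be its cells in those layers.

The graph induced on $W$ is $X[J]$. Edges leaving $W$ correspond to distinct edges of $X$ between $J$ and $J^c$, and there are at most $2\eta Dd$ such edges. Also $(1-4\eta)Dd\le\operatorname{vol}W\le Dd$. For $V\subseteq W$, the expander mixing lemma gives
$$|E(V,W\setminus V)|\ge\frac{D|V||W\setminus V|}d-\eta Dd\ge\frac{\operatorname{vol}V\cdot\operatorname{vol}(W\setminus V)}{Dd}-\eta Dd.$$
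Hence $W$ is an $O(\eta)$-spectral cluster, and some output set $U$ has $\operatorname{vol}(U\triangle W)=O(\eta)Dd$.

At most $4\eta d$ vertices of $W$ have degree less than $D/2$. After step 3, $U$ therefore differs from $W$ in $O(\eta)d$ vertices. For small $\eta$, decoding returns $i$, and $i$ is accepted.

**Error.** Put $\omega=z-Hx$, and let $i$ be good. There are three cases.

*(a) The index is accepted.* Let $E_i$ be the union of its slots in $J_i$. In a clean layer, the estimate has error at most $\vartheta+\sqrt d\,\|\omega_{\mathrm{slot}(i,j)}\|$. So all but $(\eta+0.1)d$ of the estimates have error at most $\vartheta+\sqrt{10}\|\omega_{E_i}\|$. These form a majority, and $|\tilde x_i-x_i|=O(\vartheta+\|\omega_{E_i}\|)$. The sets $E_i$ in this case are disjoint.

*(b) The index is not accepted, and $|x_i|\le4\vartheta$.* The error is at most $4\vartheta$.

*(c) The index is not accepted, and $|x_i|>4\vartheta$.* Then $i$ is heavy. By the claim, a different slot is selected in more than $\eta d$ of its clean layers. In each such layer,
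$$\sqrt d\,\big(\|\omega_{\text{own slot}}\|+\|\omega_{\text{selected slot}}\|\big)\ge|x_i|-2\vartheta\ge|x_i|/2.$$
Let $E_i$ be the union of these slots, of which there are at most $2d$. Then $|x_i|^2\le(8/\eta)\|\omega_{E_i}\|^2$. The sets $E_i$ in this case are also disjoint, because a clean cell of $i$ contains no other heavy index.

Sum the squared errors over any $s$ good indices. In each of cases (a) and (c), the union of the sets $E_i$ lies in at most $2s$ atoms. This proves the bound. ∎

### 5.3 Proof of Theorem 7

**First stage.** Build $H_1$ with
$$d=2\left\lceil\frac{C_2\log(n/k)}{\log q}\right\rceil,\qquad b=\log_2q,$$
where $C_2$ is a large constant. Since $n/k\ge\ell$, these parameters are admissible and $db=\Theta(\log(n/k))$. If $k<\ell^2$, then $db\ge\ell$.

By Lemma 10, $\Delta_{2k}(H_1x)\le\|H_1x^\circ\|=O(\sigma)$ with high probability. Each index is bad with probability at most $(k/n)^{C_3}$, where $C_3$ can be made as large as we wish by increasing $C_2$.

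Consider the subspaces
$$\operatorname{span}(\operatorname{Re}H_1x,\operatorname{Im}H_1x)+\mathbb R^T,\qquad T\in\mathcal M_{4k}.$$
Their dimensions are at most $4kdb+2=O(k\log(n/k))$. There are at most $B(dq^{D+2})^d$ atoms, so the logarithm of the number of these subspaces is
$$O\big(k\log(eB/k)+kd\log q\big)=O(k\log(n/k)).$$
Corollary 5 gives an independent matrix $G_1$ with $O(\varepsilon^{-1}k\log(n/k))$ rows that is a $\sqrt\varepsilon$-isometry on all of them with high probability.

Measure $G_1H_1x$. Lemma 9, with $p+O(\ell)$ iterations, gives $z_1$ with $\|z_1-H_1x\|_{\mathcal M_{2k}}=O(\tau)$. Lemma 11 then gives $x^{(1)}$ with
$$\|(x^{(1)}-x)_{\rm good}\|_{(k)}=O(\tau).$$
If $k\le\sqrt n$, then with high probability no index is bad. In that case take $A=G_1H_1$ and $\tilde x=x^{(1)}$.

**The exceptional set.** Suppose $k>\sqrt n$. The expected number of groups containing a bad index is at most $n(k/n)^{C_3}\le k\ell^{-30}$. By independence and Chernoff's bound, with high probability there are at most $2k\ell^{-30}$ such groups.

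Let $E$ consist of the indices in these groups that are heavy or lie in $\operatorname{supp}x^{(1)}$. Each group contributes at most $3q$ indices, so $|E|\le s:=\lfloor k\ell^{-20}\rfloor$. Bad indices outside $E$ have error at most $\vartheta$. Therefore
$$\|(x^{(1)}-x)_{E^c}\|_{(k)}=O(\tau).\tag{8}$$
Put $x'=[x^{(1)}]_{3k}$. On $E^c$, this keeps between $2k$ and $3k$ of the largest entries. Lemma 8, applied on $E^c$, gives
$$\|(x-x')_{E^c}\|=O(\sigma+\tau).\tag{9}$$

**Second stage.** Build $H_2$ with the same partition, fresh names and signs, $d=2\ell$ and $b=\ell^{14}$. Atoms now refer to $H_2$. By Lemma 10 and Hoeffding's inequality, with high probability:

- no index is bad for $H_2$;
- $\|H_2x^\circ\|=O(\sigma)$;
- $|\langle w_{ij},w_{i'j}\rangle|\le1/(3q)$ for all $j$ and all $i\ne i'$.

By Gershgorin's theorem, the last property gives $\|H_2f\|^2\le2\|f\|^2$ for *every* $f$ with at most $3q$ nonzero entries per group. This uniformity is needed because $x'$ depends on the adversarial noise.

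Take $f=([x]_{2k}-x')_{E^c}$. It has at most $3q$ nonzero entries per group, and (9) gives $\|f\|=O(\sigma+\tau)$. Write
$$u:=H_2(x-x')=H_2x^\circ+H_2f+H_2([x]_{2k}-x')_E.$$
The last term is supported on at most $s$ atoms, so $\Delta_s(u)=O(\sigma+\tau)$.

Now consider the subspaces
$$\operatorname{span}(\operatorname{Re}H_2x,\operatorname{Im}H_2x)+H_2\mathbb R^S+\mathbb R^T,\qquad|S|=3k,\quad T\in\mathcal M_{2s}.$$
This family covers every possible $x'$. The dimensions are $O(k+s\ell^{15})=O(k)$. The logarithm of the number of subspaces is $O(k\log(n/k)+s\ell^2)$. So Corollary 5 gives an independent $G_2$ with $O(\varepsilon^{-1}k\log(n/k))$ rows that is a $\sqrt\varepsilon$-isometry on all of them with high probability.

Let $A$ be $G_1H_1$ stacked on $G_2H_2$. Subtracting $G_2H_2x'$ from the second block of data gives $G_2u$ plus noise of norm at most $\|e\|$.

Each entry of $x'$ is a median of values read from slots of $z_1$, so $\|u\|\le n^{O(1)}(\|x\|+\tau)$. Lemma 9, with $p+O(\ell)$ iterations, therefore gives $z'$ with $\|z'-u\|_{\mathcal M_s}=O(\tau)$. Applying Lemma 11 to $z'+H_2x'$ yields $x^{(2)}$ with
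$$\|x^{(2)}-x\|_{(s)}=O(\tau).\tag{10}$$

**Combining the estimates.** Let $T$ index the $s$ largest entries of $\delta=x^{(2)}-x^{(1)}$. Output $\tilde x=x^{(1)}+\delta_T$.

The error on $T$ is controlled by (10), and the error outside $T\cup E$ by (8). On the remaining indices, $|E\setminus T|\le|T\setminus E|$ gives
$$\|(x^{(1)}-x)_{E\setminus T}\|\le\|\delta_{E\setminus T}\|+O(\tau)\le\|\delta_{T\setminus E}\|+O(\tau)=O(\tau).$$
The last step uses both (8) and (10). Hence $\|\tilde x-x\|_{(k)}=O(\tau)$.

The decoder handles only vectors of length $\tilde O(k/\varepsilon)$, or with that many nonzero entries. Its running time is therefore $\tilde O(pk/\varepsilon)$. The bounds on $\|A\|$ and $\mathbb E\|Ax\|^2$ follow from Corollary 5, $\|H_i\|\le\sqrt n$ and $\mathbb E\|H_ix\|^2=\|x\|^2$. ∎

## 6. Proof of Theorem 1

We compose the two schemes, as in [3]. We may assume $\varepsilon\le1/36$. Take $A$ from Theorem 7, and take $P$ from Theorem 2 in dimension equal to the number of rows of $A$. Put $\Phi=cPA$, where the constant $c>0$ is small enough that $\mathbb E\|\Phi x\|^2\le\|x\|^2$. This matrix has $O(\varepsilon^{-1}k\log(en/k))$ rows.

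Fix $x$ and condition on the event of Theorem 7. Given any $y$, run the decoder of Theorem 2 on $y/c$ with precision $p+O(\log(2n))$. With probability at least $1-n^{-\kappa}$, it returns $A(\theta x)+e$ for some $|\theta|=1$, with
$$\|e\|=O\big(\sigma_{\beta m}(y-|\Phi x|)+2^{-p}\|x\|\big).$$
Both $\theta$ and $e$ may depend on $A$, which Theorem 7 allows. Let $\tilde x$ be the output of its decoder, and set $\hat x=[\tilde x]_{2k}$. By Lemma 8,
$$\|\theta x-\hat x\|^2\le(1+O(\varepsilon))\,\sigma_k(x)^2+O\big(\|e\|^2+4^{-p}\|x\|^2\big).$$
Take square roots, divide $\varepsilon$ by a constant, and increase $p$ by a constant. Both decoders run in time $\tilde O(pk/\varepsilon)$. ∎
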